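\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Maximum $k$- vs.~$\ell$-colourings without power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakajima and \v{Z}ivn\'y showed that if $k$ colours suffice to colour a $\rho$-fraction of the edges of a graph properly, then with $\ell \geq k$ colours one can efficiently reach an $(\alpha\rho - \epsilon)$-fraction, where $\alpha > 1 - 1/\ell$ and $\alpha \geq 1 - 1/\ell + 2\ln\ell/k\ell - o(\ln\ell/k\ell) - O(1/k^2)$. Their analysis rests on the Hermite expansion of Frieze and Jerrum [Algorithmica'97].

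We give a short, elementary proof, for the same algorithm and the same $\alpha$. The expansion is replaced by two observations: on a circle each colour occupies an arc, and the two largest of many normal variables are close together. Both bounds on $\alpha$ then come from one explicit inequality. This inequality also reduces the error term $O(1/k^2)$ to $2\ln^2\ell/k^2\ell$, and it covers the case of fixed $k$ and large $\ell$, for which Nakajima and \v{Z}ivn\'y used a second algorithm.
\end{abstract}

\section{Introduction}

A hard colouring problem can be relaxed by tolerating some monochromatic edges, or by allowing extra colours. Nakajima and \v{Z}ivn\'y~\cite{NZ} studied what can be achieved when both relaxations are made at once. We give a simpler proof of their main theorem.

\medskip
A \emph{$k$-colouring} of a graph is any map from its vertices to $\{1, \ldots, k\}$, and its \emph{value} is the fraction of edges whose ends receive different colours. For $k = 2$, Goemans and Williamson~\cite{GW95} approximate the best value by solving a semidefinite program (SDP) and cutting the resulting vectors with a random hyperplane. The analysis is plane geometry: vectors at angle $\theta$ are separated with probability $\theta/\pi$.

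For more colours, Frieze and Jerrum~\cite{FJ97} draw one Gaussian vector per colour, and each vertex picks the one that has the largest inner product with its own SDP vector. Everything then depends on the probability $N_\ell(a)$ that two unit vectors with inner product $a$ pick the same one of $\ell$ colours. Lacking a convenient formula for $N_\ell$, Frieze and Jerrum expand it into a power series by means of Hermite polynomials. Nakajima and \v{Z}ivn\'y combined the SDP for $k$ colours with the rounding for $\ell$ colours, and obtained the following result~\cite[Theorem~1]{NZ}. Their constant $\alpha_{k\ell}$ is recalled in Definition~\ref{def:alpha}.

\begin{restatable}{theorem}{main}\label{thm:main}
Let $2 \leq k \leq \ell$ be constants. On input $\epsilon > 0$ and a graph $G$ having a $k$-colouring of value $\rho$, a randomised algorithm can output an $\ell$-colouring of $G$ of expected value at least $\alpha_{k\ell}\rho - \epsilon$, in time polynomial in the size of $G$ and $\log(1/\epsilon)$. The ratio satisfies
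\begin{enumerate}
\item $\displaystyle \alpha_{k\ell} \geq 1 - \frac{1}{\ell} + \frac{2\ln\ell}{k\ell} - o\left(\frac{\ln\ell}{k\ell}\right) - O\left(\frac{1}{k^2}\right)$, and
\item $\alpha_{k\ell} > 1 - 1/\ell$.
\end{enumerate}
\end{restatable}

The proof in~\cite{NZ} imports four facts about the series from~\cite{FJ97}: its convergence on $[-1,1]$, the nonnegativity of its coefficients, the asymptotics of the linear coefficient, and the sum of the even coefficients. Point~1 is obtained by truncating the series and optimising over $a$, and point~2 takes a further argument. A recent monotonicity lemma of Garc\'ia-Soriano and Miyauchi~\cite{GM26} removes the need for the optimisation when $k \geq 3$. It too is derived from the series, and it leaves $N_\ell(-1/(k-1))$ to be estimated.

\paragraph{Contributions}
We prove Theorem~\ref{thm:main} without expanding $N_\ell$. The only result that we import is the polynomial-time solvability of the SDP. Let $q_\ell(r)$ be the probability that at least two of $\ell$ independent standard normal variables exceed $r$. Both points of the theorem follow from a single inequality.

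\begin{restatable}{proposition}{propbound}\label{prop:bound}
For all $2 \leq k \leq \ell$ and all $r > 0$,
\[
\alpha_{k\ell} \geq 1 - \frac{1}{\ell} + \frac{q_\ell(r)^2}{\ell}\left(1 - e^{-r^2/k}\right).
\]
\end{restatable}

Any $r$ gives point~2, and $r = \sqrt{2\ln\ell} - 2$ gives point~1. The proposition rests on two short lemmas. For $a \geq 0$, we use that each colour meets a great circle in an arc, which makes $N_\ell(\cos\theta)$ convex in $\theta$. For $a \leq 0$, a colour that wins at both ends of an edge must lead by a wide margin in an independent Gaussian sample. We check this margin against the runner-up only, which is a one-dimensional calculation.

\paragraph{Evaluation of performance bounds}
Our proof replaces $O(1/k^2)$ in point~1 by $2\ln^2\ell/k^2\ell$. The former is negligible next to $\ln\ell/k\ell$ only for $\ell = o(k\ln k)$, whereas the latter is negligible whenever $\ln\ell = o(k)$. So the ratio agrees, up to $o(\ln\ell/k\ell)$, with the Unique Games hardness bound of~\cite[Theorem~4]{NZ} in the whole range $\ell = o(e^{\sqrt[3]{k}})$ for which that bound is stated. We do not reprove the hardness or derandomisation results of~\cite{NZ}.

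For fixed $k$ we get $\alpha_{k\ell} \geq 1 - \ell^{-1-2/k+o(1)}$. This is better than the ratio of the separate algorithm designed for that case in~\cite[Theorem~3]{NZ}, which confirms an expectation stated there; see Section~\ref{sec:fixed}.

\paragraph{Related work}
De Klerk, Pasechnik and Warners~\cite{KPW04} gave another asymptotic analysis of the Frieze--Jerrum rounding, and we do not claim to improve their estimates of $N_\ell(a)$ for fixed $a$. They also conjectured, for $k = \ell$, that the worst inner product is $-1/(k-1)$. This was proved for all $k \geq 3$ in~\cite{GM26}; Section~\ref{sec:worst} recovers it from our first lemma. Newman~\cite{Newman18} obtained a simpler analysis for $k = \ell$ by changing the rounding, at the price of a smaller ratio for $k \geq 4$.

Averaging over the rotations of a circle is the idea of~\cite{GW95}, and it is applied to equal sectors in~\cite{GW04,Newman18}. Our formula for $N_\ell$ is a circular version of the classical relation between the covariogram of a convex set and its chord lengths~\cite{Matheron75}. The comparison of coordinate differences that opens the proof of Lemma~\ref{lem:gap} appears in qualitative form in~\cite[Section~3.3]{NZ}.

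\section{Preliminaries}

We write $[u]^+ = \max(u, 0)$. The notation $o(\cdot)$ refers to $\ell \to \infty$ and is uniform in $k$, and $O(\cdot)$ hides an absolute constant. As in~\cite{NZ}, we disregard the precision of real arithmetic and of Gaussian sampling. Ties between independent normal variables have probability zero and are ignored.

Let $g$ be a standard normal variable, with density $\varphi(u) = e^{-u^2/2}/\sqrt{2\pi}$. We need two standard estimates. If $u \geq r$ and $h \geq 0$, then $\varphi(u+h) \leq e^{-rh}\varphi(u)$. Integrating over $u > w$ gives
\begin{equation}\label{eq:above}
\Pr[g > w + h \mid g > w] \leq e^{-rh} \qquad (w \geq r,\ h \geq 0).
\end{equation}
Conditioning on $g < w$ can only lower the mean of a nondecreasing function of $g$, so
\begin{equation}\label{eq:below}
\Exp[e^{\lambda g} \mid g < w] \leq \Exp[e^{\lambda g}] = e^{\lambda^2/2} \qquad (w \in \R,\ \lambda \geq 0).
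\end{equation}

\section{Main result}

We recall the statement to be proved.

\main*

\noindent
The next two quantities are those of~\cite{FJ97,NZ}.

\begin{definition}\label{def:alpha}
Let $\vx, \vy$ be independent standard normal vectors in $\R^\ell$. For $-1 \leq a \leq 1$ and $b = \sqrt{1-a^2}$, let $N_\ell(a)$ be the probability that $\vx$ and $a\vx + b\vy$ have their largest coordinate in the same position. Put
\[
\alpha_{k\ell} = \inf_{-1/(k-1) \leq a < 1} \frac{k\,(1 - N_\ell(a))}{(k-1)(1-a)}.
\]
\end{definition}

\noindent
Let $C = \{\vz \in \R^\ell \mid z_1 > z_i \text{ for all } i \geq 2\}$. By symmetry, $\Pr[\vx \in C] = 1/\ell$ and
\begin{equation}\label{eq:cone}
N_\ell(a) = \ell \Pr[\vx \in C,\ a\vx + b\vy \in C].
\end{equation}
In particular $N_\ell(1) = 1$ and $N_\ell(0) = 1/\ell$. We deduce Theorem~\ref{thm:main} from three propositions.

\begin{proposition}\label{prop:algo}
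An algorithm with the running time and expected value stated in Theorem~\ref{thm:main} exists.
\end{proposition}

\propbound*

\begin{proposition}\label{prop:asymp}
$\displaystyle \alpha_{k\ell} \geq 1 - \frac{1}{\ell} + \frac{(2 - o(1))\ln\ell}{k\ell} - \frac{2\ln^2\ell}{k^2\ell}$.
\end{proposition}

\noindent
Point~1 follows from Proposition~\ref{prop:asymp}, since $\ln^2\ell \leq \ell$. Point~2 follows from Proposition~\ref{prop:bound} with $r = 1$, since $q_\ell(1) > 0$.

\subsection{Proof of Proposition~\ref{prop:algo}}

This step is the standard one from~\cite{FJ97,NZ}.

\begin{proof}
Let $G$ have vertices $1, \ldots, n$ and edge set $E$. Over unit vectors $\vv_1, \ldots, \vv_n$ with all inner products at least $-1/(k-1)$, maximise
\[
\frac{1}{|E|} \sum_{(i,j) \in E} \frac{k-1}{k}(1 - \vv_i \cdot \vv_j).
\]
Identify the $k$ colours with the vertices of a regular simplex, i.e.~with unit vectors whose pairwise inner products are $-1/(k-1)$. The promised colouring then becomes a feasible solution of value $\rho$. The problem is an SDP in the Gram matrix. Among symmetric matrices with unit diagonal, its feasible region is bounded and contains the ball of radius $1/k$ around the identity. So the ellipsoid method~\cite{GLS88} finds a feasible solution in $\R^n$ of value at least $\rho - \epsilon$, in time polynomial in the size of $G$ and $\log(1/\epsilon)$.

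Draw independent standard normal vectors $\vg_1, \ldots, \vg_\ell \in \R^n$, and give vertex $i$ the colour $c$ that maximises $\vv_i \cdot \vg_c$. Consider an edge $(i,j)$ with $\vv_i \cdot \vv_j = a$. The pairs $(\vv_i \cdot \vg_c, \vv_j \cdot \vg_c)$ are independent for different $c$, and are distributed like $(x_c, ax_c + by_c)$. The edge is thus properly coloured with probability
\[
1 - N_\ell(a) \geq \alpha_{k\ell}\,\frac{k-1}{k}(1-a).
\]
Averaging over the edges, the expected value is at least $\alpha_{k\ell}(\rho - \epsilon)$. This suffices, because taking $a = -1/(k-1)$ in Definition~\ref{def:alpha} shows that $\alpha_{k\ell} \leq 1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}

The first lemma will deal with acute angles, and the second with obtuse ones.

\begin{lemma}\label{lem:arc}
The function $\theta \mapsto N_\ell(\cos\theta)$ is convex on $[0, \pi]$.
\end{lemma}

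\begin{proof}
For $\psi$ on the circle $\R/2\pi\mathbb{Z}$, put $\vz(\psi) = \vx\cos\psi + \vy\sin\psi$, and let $A = \{\psi \mid \vz(\psi) \in C\}$. Each inequality $z_1(\psi) > z_i(\psi)$ defines an open semicircle, so $A$ is a possibly empty arc of length $|A| \leq \pi$. Hence, for $0 \leq \theta \leq \pi$, the points $\psi$ such that both $\psi$ and $\psi + \theta$ lie in $A$ form an arc of length $[\,|A| - \theta\,]^+$.

By rotational invariance, the distribution of the pair $(\vz(\psi), \vz(\psi+\theta))$ does not depend on $\psi$. So~\eqref{eq:cone} gives $N_\ell(\cos\theta) = \ell\Pr[\psi \in A,\ \psi + \theta \in A]$ for every $\psi$. Averaging over $\psi$,
\[
N_\ell(\cos\theta) = \frac{\ell}{2\pi} \Exp\bigl[\, [\,|A| - \theta\,]^+ \bigr],
\]
which is an average of convex functions of $\theta$.
\end{proof}

\begin{lemma}\label{lem:gap}
For $0 \leq t \leq 1$ and $r > 0$, we have $1 - \ell N_\ell(-t) \geq q_\ell(r)^2 \bigl(1 - e^{-r^2 t/(1+t)}\bigr)$.
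\end{lemma}

\begin{proof}
Let $b = \sqrt{1-t^2}$, and let $y_j$ be the largest of $y_2, \ldots, y_\ell$. If $\vx$ and $-t\vx + b\vy$ both lie in $C$, then
\[
b(y_1 - y_i) > t(x_1 - x_i) \geq 0 \qquad \text{for all } i \geq 2.
\]
As $0 \leq b \leq 1$, this forces both $\vy \in C$ and the event
\[
B = \{\, y_1 > y_j + t(x_1 - x_j) \,\}.
\]
Since $\Pr[\vx, \vy \in C] = 1/\ell^2$, equation~\eqref{eq:cone} yields $\ell N_\ell(-t) \leq \Pr[B \mid \vx, \vy \in C]$.

From now on, condition on $\vx, \vy \in C$. The two vectors stay independent, and by symmetry the distribution of their sorted coordinates is unchanged. Now $x_1$ is the largest coordinate of $\vx$, and $y_j$ is the second largest of $\vy$. So both exceed $r$ with probability at least $q_\ell(r)^2$.

Fix any values of $x_1, y_2, \ldots, y_\ell$ for which this happens; this also fixes $j$. Then $y_1$ and $x_j$ are independent standard normal variables, conditioned on $y_1 > y_j$ and on $x_j < x_1$ respectively. Applying~\eqref{eq:above} to $y_1$ and then~\eqref{eq:below} to $x_j$, the probability of $B$ is at most
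\[
\Exp_{x_j}\bigl[e^{-rt(x_1 - x_j)}\bigr] \leq e^{-r^2 t + r^2t^2/2} \leq e^{-r^2 t/(1+t)},
\]
where the last step uses $(1 - t/2)(1+t) \geq 1$. Altogether, $B$ fails with probability at least $q_\ell(r)^2(1 - e^{-r^2t/(1+t)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let
\[
f(t) = 1 - \frac{1}{\ell} + \frac{q_\ell(r)^2}{\ell}\left(1 - e^{-r^2t/(1+t)}\right).
\]
This is concave for $t \geq 0$, being an increasing concave function of the concave function $t/(1+t)$. The claimed bound is $R = f(1/(k-1))$, and $R \leq 1$. We must show that
\begin{equation}\label{eq:goal}
1 - N_\ell(a) \geq R\,\frac{k-1}{k}(1-a) \qquad \text{for } -\frac{1}{k-1} \leq a \leq 1.
\end{equation}
At $a = 1$ both sides vanish, and at $a = 0$ the inequality holds because $1 - 1/\ell \geq 1 - 1/k$. In between, write $a = \cos\theta$ with $0 \leq \theta \leq \pi/2$. The left side is concave in $\theta$ by Lemma~\ref{lem:arc}, and the right side is convex in $\theta$. So~\eqref{eq:goal} holds for all $a \geq 0$.

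For $a = -t \leq 0$, the left side is at least $f(t)$ by Lemma~\ref{lem:gap}. The right side is affine in $t$. It is at most $f(t)$ at $t = 0$ and equals $f(t)$ at $t = 1/(k-1)$, so by concavity it is at most $f(t)$ in between.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:asymp}}

\begin{proof}
Take $r = \sqrt{2\ln\ell} - 2$, which is positive for $\ell \geq 8$; smaller $\ell$ are absorbed by the $o(1)$ term. A standard normal variable exceeds $r$ with probability at least
\[
\varphi(r+1) = \frac{e^{r + 3/2}}{\sqrt{2\pi}\,\ell} \geq \frac{e^r}{\ell}.
\]
Split $\ell$ such variables into two groups of size at least $\ell/3$. If fewer than two variables exceed $r$, then one of the groups has none that does. Hence
\begin{equation}\label{eq:q}
1 - q_\ell(r) \leq 2\exp(-e^r/3) = o(1),
\end{equation}
and so $q_\ell(r)^2r^2 = (2 - o(1))\ln\ell$. By Proposition~\ref{prop:bound} and the inequality $1 - e^{-u} \geq u - u^2/2$ for $u \geq 0$,
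\[
\alpha_{k\ell} \geq 1 - \frac{1}{\ell} + \frac{q_\ell(r)^2r^2}{k\ell} - \frac{r^4}{2k^2\ell}
\geq 1 - \frac{1}{\ell} + \frac{(2 - o(1))\ln\ell}{k\ell} - \frac{2\ln^2\ell}{k^2\ell}. \qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The last two sections record by-products.

\section{\texorpdfstring{Fixed $k$ and large $\ell$}{Fixed k and large l}}\label{sec:fixed}

The second algorithm of~\cite{NZ}, based on~\cite{KMS98}, rounds the same SDP with $\lfloor \log_2\ell \rfloor$ independent random hyperplanes. Its ratio $\alpha'_{k\ell}$ is defined like $\alpha_{k\ell}$, with $(1 - \arccos(a)/\pi)^{\lfloor \log_2\ell \rfloor}$ in place of $N_\ell(a)$.

\begin{corollary}
For fixed $k \geq 2$, we have $\alpha_{k\ell} \geq 1 - \ell^{-1-2/k+o(1)}$. If $k \geq 3$, then $\alpha_{k\ell} > \alpha'_{k\ell}$ for all large enough $\ell$.
\end{corollary}

\begin{proof}
Take $r = \sqrt{2\ln\ell} - 2$ again. Proposition~\ref{prop:bound} and~\eqref{eq:q} give
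\[
\ell(1 - \alpha_{k\ell}) \leq 1 - q_\ell(r)^2 + e^{-r^2/k} \leq 4\exp(-e^r/3) + e^{-r^2/k} = \ell^{-2/k + o(1)}.
\]
For the comparison, put $t = 1/(k-1) \in (0, 1/2]$. Taking $a = -t$ shows that $\alpha'_{k\ell} \leq 1 - \ell^{-u(t)}$, where $u(t) = -\log_2(\arccos(t)/\pi)$. It remains to check that $u(t) < 1 + 2t/(1+t)$, as the latter equals $1 + 2/k$. On $[0, 1/2]$ the left side is convex and the right side is concave. They agree at $t = 0$, and at $t = 1/2$ we have $\log_2 3 < 5/3$.
\end{proof}

\section{The worst inner product}\label{sec:worst}

The following is a consequence of the monotonicity lemma of Garc\'ia-Soriano and Miyauchi~\cite{GM26}. Lemma~\ref{lem:arc} gives it without the Hermite expansion.

\begin{corollary}
For $3 \leq k \leq \ell$, we have $\alpha_{k\ell} = 1 - N_\ell(-1/(k-1))$.
\end{corollary}

\begin{proof}
Since $-1/(k-1) \geq \cos(2\pi/3)$, it suffices to show that
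\[
\frac{1 - N_\ell(\cos\theta)}{1 - \cos\theta} = \frac{1 - N_\ell(\cos\theta)}{\theta} \cdot \frac{\theta}{1 - \cos\theta}
\]
is nonincreasing on $(0, 2\pi/3]$. Both factors are nonnegative. The first is nonincreasing because its numerator is concave and vanishes at $0$. The derivative of the second has the sign of $\tan(\theta/2) - \theta$. This function is convex, zero at $0$ and negative at $2\pi/3$, so it is negative in between.
\end{proof}

\end{document}
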